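\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Orthogonality relations for eigenfamilies]{A short proof of the orthogonality relations for eigenfamilies on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20; 53C43; 58C40}
\keywords{eigenfamilies; $L^2$-orthogonality; rotation invariance; binomial determinants}

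\begin{document}

\begin{abstract}
We give a short proof of the $L^2$-orthogonality relations of Riedler and Siffert for powers of the real and imaginary parts of a $(\lambda,\mu)$-eigenfunction on a closed manifold. It uses only Green's formula and the binomial theorem. The relations for eigenfamilies follow from the same starting point. The binomial matrices of the original proof are no longer needed, but we also evaluate their four determinants, all by a single change of basis.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Delta$ be the Laplace--Beltrami operator of a closed Riemannian manifold $(M,g)$. For smooth $\varphi,\psi:M\to\C$ put $\kappa(\varphi,\psi)=g(\nabla\varphi,\nabla\psi)$, with $g$ taken to be complex bilinear. Given $\lambda,\mu\in\C$, a \emph{$(\lambda,\mu)$-eigenfamily} is a set $\mathcal F$ of such functions satisfying
\[
\Delta\varphi=\lambda\,\varphi,\qquad \kappa(\varphi,\psi)=\mu\,\varphi\psi\qquad\text{for all }\varphi,\psi\in\mathcal F.
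\]
One calls $f$ a \emph{$(\lambda,\mu)$-eigenfunction} if $\{f\}$ is such a family.

Eigenfamilies go back to Gudmundsson and Sakovich \cite{GS}, who built harmonic morphisms from them. They are also a source of minimal submanifolds \cite{GM}. Their global theory on closed manifolds was developed by Riedler and Siffert \cite{RS}; see Nordstr\"om \cite{No} for earlier restrictions on $\lambda$ and $\mu$, and Munn and Riedler \cite{MR} for the case $\lambda=\mu$.

The aim of this note is a simpler proof of the following rigidity theorem, which is Theorem~7 of \cite{RS}. We write $\N=\{0,1,2,\dots\}$ and $dV_g$ for the Riemannian measure.

\begin{restatable}[Riedler--Siffert]{theorem}{thmpowers}\label{thm:powers}
Suppose that $M$ is closed and that $f$ is a $(\lambda,\mu)$-eigenfunction on $M$ with $\lambda\neq0$. Write $f_1=\operatorname{Re}f$, $f_2=\operatorname{Im}f$, and let $a,b\in\N$.
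\begin{enumerate}
\item If $a$ or $b$ is odd, then
\[
\int_M f_1^af_2^b\,dV_g=0.
\]
\item The even powers satisfy
\[
\int_M f_1^{2a}f_2^{2b}\,dV_g=\frac{\binom{a+b}{a}}{\binom{2a+2b}{2a}}\int_M f_1^{2a+2b}\,dV_g.
\]
\end{enumerate}
\end{restatable}

The condition $\lambda\neq0$ excludes only locally constant functions. It is implicit in \cite{RS}, compare Lemma~3.1 there, and $f\equiv1$ shows that it is necessary.

The only earlier proof we know of is the one in \cite[Section~7]{RS}. It starts from the fact that the powers of $f$ lie in distinct eigenspaces of $\Delta$, and we take over this starting point. In \cite{RS} each power is then split into its real and imaginary part. This gives two linear systems for the integrals in Theorem~\ref{thm:powers}, whose coefficients are sums of products of binomials. Solving them takes a rank computation for each system and a binomial identity that verifies a kernel vector.

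We expand in the opposite direction, writing a power of $sf_1+tf_2$ in terms of $f$ and $\bar f$. At most one term survives integration, and Theorem~\ref{thm:powers} is read off from its coefficients in $s$ and $t$. No linear system arises. We also do without the inequality $\lambda\le\mu<0$, by which the eigenspaces are told apart in \cite{RS}.

For eigenfamilies one has the following companion result, Theorem~8 of \cite{RS}.

\begin{restatable}[Riedler--Siffert]{theorem}{thmfamily}\label{thm:family}
Suppose that $M$ is closed and that $\{\varphi_1,\dots,\varphi_k\}$ is a $(\lambda,\mu)$-eigenfamily on $M$ with $\lambda\ne0$. Write $g_j=\operatorname{Re}\varphi_j$, $h_j=\operatorname{Im}\varphi_j$. Then for all $a_j,b_j\in\N$:
\[
\int_M\prod_{j=1}^k g_j^{a_j}h_j^{b_j}\,dV_g=(-1)^{b_1+\dots+b_k}\int_M\prod_{j=1}^k g_j^{b_j}h_j^{a_j}\,dV_g.
\]
\end{restatable}

We show directly that the joint distribution of an eigenfamily is invariant under multiplication by unit complex numbers (Proposition~\ref{prop:rotation}). Theorem~\ref{thm:family} is the case of a quarter turn.

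Finally we turn to the matrices that arise from the linear systems of \cite{RS}. For $\eps\in\{0,1\}$ and an integer $N\ge\eps$ let
\[
D_\eps(N)=\det\left[\left(\sum_{k=0}^m\binom{\ell}{2k}\binom{N-\ell}{2(m-k)+\eps}\right)_{0\le\ell,m\le\lfloor(N-\eps)/2\rfloor}\right].
\]
These determinants are evaluated in Theorem~9 of \cite{RS}, by recurrences between the rows and an induction on $N$. We obtain all four cases at once by exhibiting a triangular form.

\begin{restatable}[Riedler--Siffert]{theorem}{thmdet}\label{thm:det}
For $n\in\N$, with $n\geq1$ in the first formula, one has:
\begin{enumerate}
\item $D_1(2n)=(-1)^{n(n-1)/2}\,2^{n(n-1)+1}$,
\item $D_1(2n+1)=(-1)^{n(n+1)/2}\,2^{n^2}$,
\item $D_0(2n)=(-1)^{n(n+1)/2}\,2^{n(n-1)}$,
\item $D_0(2n+1)=(-1)^{n(n+1)/2}\,2^{n^2}$.
\end{enumerate}
\end{restatable}

No result of \cite{RS} is assumed below. Its existence, classification and topological theorems are not treated here.

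\textbf{Organisation:}
Section~\ref{sec:prelim} recalls the product rule and Green's formula. In Section~\ref{sec:eigenvalues} we separate the eigenvalues of the powers of an eigenfunction. Theorems~\ref{thm:powers} and~\ref{thm:family} are proved in Sections~\ref{sec:functions} and~\ref{sec:families}. Section~\ref{sec:det} contains the proof of Theorem~\ref{thm:det} and is independent of the rest.

\section{Preliminaries}\label{sec:prelim}
In this section we record two standard formulas. Throughout, $M$ is compact and without boundary. It need not be connected or orientable.

Iterating the product rule $\Delta(\varphi\psi)=(\Delta\varphi)\psi+2\kappa(\varphi,\psi)+\varphi\Delta\psi$ gives
\[
\Delta(\varphi_1\cdots\varphi_p)=\sum_i(\Delta\varphi_i)\prod_{l\neq i}\varphi_l+\sum_{i\ne j}\kappa(\varphi_i,\varphi_j)\prod_{l\ne i,j}\varphi_l.
\]
For members $\varphi_1,\dots,\varphi_p$ of a $(\lambda,\mu)$-eigenfamily, repetitions allowed, this becomes the well-known formula (see e.g.\ \cite{GG})
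\begin{equation}\label{eq:product}
\Delta(\varphi_1\cdots\varphi_p)=\lambda_p\,\varphi_1\cdots\varphi_p,\qquad \lambda_p:=p\,\bigl(\lambda+(p-1)\mu\bigr).
\end{equation}
It also holds for $p=0$, where the product is the constant $1$.

Green's formula reads
\[
\int_M(\Delta\varphi)\,\bar\psi\,dV_g=-\int_M g(\nabla\varphi,\nabla\bar\psi)\,dV_g=\int_M\varphi\,\overline{\Delta\psi}\,dV_g.
\]
It shows that harmonic functions on $M$ are locally constant, that the eigenvalues of $\Delta$ are real, and that distinct eigenspaces are orthogonal for the Hermitian product of $L^2(M)$.

\section{Properties of the eigenvalues $\lambda_p$}\label{sec:eigenvalues}
In this section we prove the one fact about $\lambda$ and $\mu$ that will be needed.

\begin{lemma}\label{lem:distinct}
If $\lambda\ne0$ and $M$ carries a $(\lambda,\mu)$-eigenfunction $f\not\equiv0$, then $\lambda_0,\lambda_1,\lambda_2,\dots$ are pairwise distinct.
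\end{lemma}
\begin{proof}
Suppose $\lambda_p=\lambda_q$ with $p\neq q$. Since
\[
\lambda_p-\lambda_q=(p-q)\bigl(\lambda+(p+q-1)\mu\bigr),
\]
we get $\lambda_{p+q}=0$. By \eqref{eq:product} the function $f^{p+q}$ is harmonic, hence locally constant. As $p+q\ge1$ and $f$ is continuous, $f$ is locally constant too. Then $\lambda f=\Delta f=0$, a contradiction.
\end{proof}

\begin{remark}
Although we do not use it, the inequality $\lambda\le\mu<0$ of \cite[Theorem~1]{RS} can be checked at a single point, without Sard's theorem. With $f$ as in the lemma, let $x_0$ maximise $|f|$ and write $f=e^h$, $h=u+iv$, near $x_0$. As in \cite[Section~6]{RS}, the chain rule gives $\kappa(h,h)=\mu$ and $\Delta h=\lambda-\mu$. Since $u$ is maximal at $x_0$ and $\lambda$ is real, we get $\mu=-|\nabla v(x_0)|^2\le0$ and $\lambda-\mu=\Delta u(x_0)\le0$. If $\mu=0$, then $\nabla h(x_0)=0$. Differentiating $\kappa(h,h)=0$ twice then shows that the Hessian $H$ of $h$ at $x_0$ satisfies $H^2=0$. Thus $\lambda=\operatorname{tr}H=0$, which is excluded.
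\end{remark}

\section{$L^2$-orthogonality for eigenfunctions}\label{sec:functions}
In this section we prove the main theorem.

\thmpowers*

\begin{proof}
We may assume $f\not\equiv0$. By \eqref{eq:product} and Lemma~\ref{lem:distinct} the powers of $f$ lie in distinct eigenspaces of $\Delta$, so
\begin{equation}\label{eq:orth}
\int_M f^p\bar f^{\,q}\,dV_g=0\qquad\text{for }p\ne q.
\end{equation}
For $s,t\in\R$ and $w=s+it$ we have $sf_1+tf_2=\frac12(\bar wf+w\bar f)$. Expand the $n$-th power of the right-hand side and integrate. By \eqref{eq:orth} only the middle term survives, if there is one, and it carries the factor $(w\bar w)^{n/2}$. Hence
\begin{equation}\label{eq:generating}
\int_M(sf_1+tf_2)^n\,dV_g=
\begin{cases}
c_n\,(s^2+t^2)^{n/2}&n\text{ even},\\
0&n\text{ odd},
\end{cases}
\end{equation}
with $c_n$ independent of $s,t$. Setting $(s,t)=(1,0)$ gives $c_n=\int_Mf_1^n\,dV_g$.

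Both sides of \eqref{eq:generating} are polynomials in $s,t$. For $n=a+b$ the coefficient of $s^at^b$ on the left is $\binom{a+b}{a}\int_Mf_1^af_2^b\,dV_g$, while no odd power of $s$ or $t$ occurs on the right. This proves (1). For $n=2a+2b$ the coefficients of $s^{2a}t^{2b}$ give
\[
\binom{2a+2b}{2a}\int_Mf_1^{2a}f_2^{2b}\,dV_g=\binom{a+b}{a}\,c_{2a+2b},
\]
which is (2).
\end{proof}

\begin{remark}
In probability and signal processing, \eqref{eq:orth} is the familiar moment condition for a complex random variable to be \emph{circular}, i.e.\ rotation invariant, see \cite{Pi,Ma}. Comparing coefficients as in \eqref{eq:generating} is a classical way to find the moments of a rotation invariant measure. What we add is the observation that these devices apply to eigenfunctions. This also explains the constants in Theorem~\ref{thm:powers}: they are the ratios of the moments of the uniform measure on a circle, compare \cite{Fo}.
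\end{remark}

\section{$L^2$-orthogonality for eigenfamilies}\label{sec:families}
In this section we apply the same circularity argument to several functions at once.

\begin{proposition}\label{prop:rotation}
Let $\{\varphi_1,\dots,\varphi_k\}$ be a $(\lambda,\mu)$-eigenfamily on $M$ with $\lambda\neq0$, and put $\Phi=(\varphi_1,\dots,\varphi_k)$. For every continuous $F:\C^k\to\C$ and every $\zeta\in\C$ with $|\zeta|=1$ one has
\[
\int_MF(\zeta\Phi)\,dV_g=\int_MF(\Phi)\,dV_g.
\]
\end{proposition}
\begin{proof}
We may assume $\Phi\not\equiv0$. Let first $F(z)=z^\alpha\bar z^\beta$ for multi-indices $\alpha,\beta\in\N^k$. Then the left-hand side is $\zeta^{|\alpha|-|\beta|}$ times the right-hand side, which settles the case $|\alpha|=|\beta|$. If $|\alpha|\ne|\beta|$, then $\Phi^\alpha$ and $\Phi^\beta$ lie in distinct eigenspaces of $\Delta$ by \eqref{eq:product} and Lemma~\ref{lem:distinct}, so both sides vanish. The claim follows for polynomials in $z,\bar z$ by linearity, and for continuous $F$ by Weierstrass approximation on a closed ball about $0$ containing $\Phi(M)$.
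\end{proof}

\thmfamily*

\begin{proof}
Take $F(z)=\prod_j(\operatorname{Re}z_j)^{a_j}(\operatorname{Im}z_j)^{b_j}$ and $\zeta=-i$ in Proposition~\ref{prop:rotation}, and note that $-i\varphi_j=h_j-ig_j$.
\end{proof}

\section{Combinatorial identities}\label{sec:det}
In this section we evaluate $D_\eps(N)$. The generating polynomials of the rows are those of \cite[Sections~7.3 and~9]{RS}, where their derivatives at $t=1$ are used to compute ranks. Our additional step is to expand them in powers of $1-t^2$, which gives the determinant itself.

\thmdet*

\begin{proof}
Fix $\eps$ and $N$, and put $r=\lfloor(N-\eps)/2\rfloor$. Let $V$ be the space of polynomials with basis $t^\eps,t^{2+\eps},\dots,t^{2r+\eps}$. Determinants of $(r+1)$-tuples in $V$ are taken with respect to this basis. Write
\[
S_j(t)=\sum_m\binom{j}{2m+\eps}t^{2m+\eps}=\frac{(1+t)^j+(-1)^\eps(1-t)^j}{2}.
\]
The $(\ell,m)$ entry of our matrix is the coefficient of $t^{2m+\eps}$ in
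\[
\frac{(1+t)^\ell+(1-t)^\ell}{2}\,S_{N-\ell}=\frac{Q_0+Q_\ell}{2},\qquad\text{where }Q_\ell:=(1-t^2)^\ell\,S_{N-2\ell}\in V,
\]
as one sees by multiplying out. Row $0$ is thus $Q_0$, and subtracting half of it from every other row gives $D_\eps(N)=2^{-r}\det(Q_0,\dots,Q_r)$.

The polynomials $e_m=t^\eps(1-t^2)^m$, $0\le m\le r$, have leading terms $(-1)^mt^{2m+\eps}$. They therefore form a basis of $V$ with $\det(e_0,\dots,e_r)=(-1)^{r(r+1)/2}$. Now $t^{-\eps}S_{N-2\ell}$ is even, so it is a polynomial in $1-t^2$, and as such has constant term $S_{N-2\ell}(1)$. Hence
\[
Q_\ell\in S_{N-2\ell}(1)\,e_\ell+\operatorname{span}\{e_{\ell+1},\dots,e_r\}.
\]
The $Q_\ell$ are thus triangular in the new basis, and
\begin{equation}\label{eq:det}
D_\eps(N)=(-1)^{r(r+1)/2}\,2^{-r}\prod_{\ell=0}^rS_{N-2\ell}(1).
\end{equation}
Here $S_j(1)=2^{j-1}$ for $j\ge1$. The index $j=0$ occurs only if $\eps=0$, and then $S_0=1$. So the product over $\ell$ equals $2^{1+3+\dots+(2n-1)}=2^{n^2}$ for $N=2n$, and $2^{0+2+\dots+2n}=2^{n(n+1)}$ for $N=2n+1$. Since $r=n-1$ in case (1) and $r=n$ in the other three cases, the theorem follows.
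\end{proof}

\begin{example}
For $\eps=1$ and $N=8$, the first matrix of \cite[Example~9.1]{RS}, the proof reads
\[
\det\begin{pmatrix}8&56&56&8\\7&35&21&1\\6&26&26&6\\5&25&31&3\end{pmatrix}
=2^{-3}\det\begin{pmatrix}128&-192&80&-8\\0&32&-32&6\\0&0&8&-4\\0&0&0&2\end{pmatrix}=2^{13}.
\]
\end{example}

\begin{remark}
The polynomial $Q_\ell$ is the even or odd part of $(1+t)^{N-\ell}(1-t)^\ell$. Thus $2^rD_\eps(N)$ is a minor of the Krawtchouk matrix of order $N$ \cite{FK}. The determinant of that whole matrix is known to be $\pm2^{N(N+1)/2}$, see \cite[Section~4.1]{FS}.
\end{remark}

\end{document}
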